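\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\onGAP}{\textsf{OnGAP}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Online Generalized Assignment From One Tangent Line,\\
with Applications to Speed Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta, Krishnaswamy and Pruhs used nonlinear duality to show that a greedy
algorithm is $\alpha^\alpha$-competitive for assigning jobs fractionally to
unrelated machines, when the objective is the sum of the $\alpha^{th}$ powers
of the loads plus linear assignment costs. We prove their theorem by adding
two inequalities. One says that greedy buys at the lowest available price.
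The other says that a convex function lies above its tangent, which we draw
at $1/\alpha$ times the online load. The price terms cancel exactly, and what
remains is the theorem. There is no dual program and no constant to optimize.
The same argument covers speed scaling and routing with speed scalable routers.
\end{abstract}

\section{Introduction}

We revisit two online problems studied by Gupta, Krishnaswamy and
Pruhs~\cite{GKP12}. Throughout, $\alpha>1$ is fixed and $P(s)=s^\alpha$.

\medskip\noindent
{\bf Definition of \onGAP:} In the \emph{Online Generalized Assignment
Problem}, each arriving job must at once be divided among $m$ machines.
Placing a fraction $x_{je}$ of job $j$ on machine $e$ adds $\ell_{je}x_{je}$
to the load of $e$ and incurs an assignment cost $c_{je}x_{je}$. The
coefficients are revealed together with the job. A machine with final load $L$
costs $P(L)$, and we minimize the total of all load and assignment costs.

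\medskip\noindent
{\bf Definition of Online Routing with Speed Scalable Routers:} Each arriving
request asks for some amount of flow between two vertices of a network, and
must at once be routed, possibly over several paths. An edge with final load
$L$ costs $P(L)$, and we minimize the total over all edges.

\medskip
The main theorem of~\cite{GKP12} (their Theorem~2.4) is that a greedy
algorithm, which discounts load costs by $\delta=\alpha^{1-\alpha}$, is
$\alpha^\alpha$-competitive for \onGAP. Its proof fits a solution to the
Lagrangian dual, and locates the minimizer of the Lagrangian in three lemmas.
The same ratio for routing (their Theorem~4.4) takes a relaxed dual and three
further lemmas.

\medskip\noindent
{\bf Our Contribution.} We give a simpler proof, for the same algorithms and
with the same constant. It rests on the fact that the point $L/\alpha$ plays
two roles.
\begin{itemize}
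\item The discounted marginal cost $\delta P'(L)$, which we call the
\emph{price} at load $L$, is the slope of $P$ at $L/\alpha$.
\item Buying load $L$ gradually, as the price rises, costs exactly as much as
buying load $L/\alpha$ at the final price.
\end{itemize}
By the second fact, the online solution with its loads divided by $\alpha$ is
no more expensive than the optimum \emph{at the final prices}. By the first,
these prices are its own marginal costs, so convexity makes it no more
expensive \emph{in the true objective} either. Dividing a load by $\alpha$
divides its cost by $\alpha^\alpha$, and this is the competitive ratio.

\paragraph{Roadmap:} Section~\ref{sec:related} describes earlier proofs and
the ideas we borrow. Section~\ref{sec:gap} contains the whole proof for
\onGAP. Sections~\ref{sec:speed} and~\ref{sec:routing} carry it over to speed
scaling and to routing.

\subsection{Related Work}
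\label{sec:related}

Comparing each greedy choice with the choice of the optimum, evaluated at the
final online loads, goes back at least to Awerbuch et al.~\cite{AAG95}.
Lemma~\ref{lem:greedy} below is an exchange inequality of this standard kind.
For integer assignments, which we do not treat, the best possible
deterministic ratio is due to Caragiannis~\cite{Car08}. Li, Li and
Nagarajan~\cite{LLN26} recently extended it to heterogeneous exponents by an
elementary argument. That ratio is $(2^{1/\alpha}-1)^{-\alpha}$, which is
larger than $\alpha^\alpha$.

For fractional routing with polynomial costs, Harks, Heinz, Pfetsch and
Vredeveld~\cite{HHPV07} had already proved the ratio $\alpha^\alpha$ for
greedy algorithms, and shown that it is tight for them. Farzad, Olver and
Vetta~\cite{FOV08} studied a related routing game in which, as here, the total
paid on an edge is the area under its price curve.

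The results of~\cite{GKP12} have since been generalized using configuration
linear programs~\cite{Tha17} and regret minimization~\cite{Mol21}. The closest
work to ours is that of Nagarajan and Wang~\cite[Section~3]{NW21}, whose proof
is the simplest we know that gives the exact ratio $\alpha^\alpha$ in the
presence of linear costs. They analyze an undiscounted greedy rule. They
write an explicit dual, prove weak duality by Young's inequality, fit a dual
solution proportional to the final gradient, and optimize the constant of
proportionality.

Evaluating a gradient at a rescaled solution is a known device in online
convex optimization~\cite{ABC16,HK19}, and Molinaro~\cite{Mol21} also bounds
the cost of a scaled-down online solution. Passing from a comparison of linear
costs to a comparison of convex costs through a tangent is classical. It
appears, for instance, in Dellacherie's treatment of convexity inequalities
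for increasing processes~\cite{Del79}. Our contribution is the way these
ingredients are combined, which leaves no calculation to be done.

\section{The Online Generalized Assignment Problem}
\label{sec:gap}

The offline problem is
\begin{align*}
\min\quad & \sum_e P\Big(\sum_j \ell_{je}x_{je}\Big)+\sum_{j,e}c_{je}x_{je}\\
\text{subject to}\quad & \sum_e x_{je}\ge 1\ \text{ for every job } j,
\qquad x\ge 0 .
\end{align*}
All $\ell_{je}$ and $c_{je}$ are non-negative. A pair with $c_{je}=\infty$ is
forbidden, and is left out of all sums and minima.

\medskip\noindent
{\bf Online Greedy Algorithm Description:} This is the algorithm
of~\cite{GKP12}. Let $\delta=\alpha^{1-\alpha}$, and define the \emph{price}
at load $s$ to be
\[
\pi(s)=\delta\alpha s^{\alpha-1}=P'(s/\alpha).
\]
When job $j$ arrives, its variables $x_{je}$ are raised continuously from zero
until they sum to one. At each moment, only machines with the smallest
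\emph{rate}
\[
\ell_{je}\,\pi(s_e)+c_{je}
\]
receive work, where $s_e$ is the current load of machine $e$.

\medskip\noindent
{\bf Algorithm Analysis.} Let $L_e$ be the final online loads and $A$ the
total online assignment cost. Let $L^*_e$ and $A^*$ be the same quantities for
an optimal solution $x^*$. Write
\[
Z_e=L_e/\alpha \qquad\text{and}\qquad \pi_e=\pi(L_e)=P'(Z_e)
\]
for the scaled-down load and the final price of machine $e$.

\begin{lemma}
\label{lem:greedy}
$\displaystyle \sum_e \pi_e Z_e+A\;\le\;\sum_e \pi_e L^*_e+A^*$.
\end{lemma}

\begin{proof}
Let each job pay the current rate as it is assigned. That is, an increase
$dx_{je}$ costs $\pi(s_e)\,ds_e$ for load and $c_{je}\,dx_{je}$ for
assignment. Since $\pi(s)$ is a multiple of $s^{\alpha-1}$, the load payments
on machine $e$ total
\begin{equation}
\label{eq:area}
\int_0^{L_e}\pi(s)\,ds=\pi(L_e)\,\frac{L_e}{\alpha}=\pi_eZ_e .
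\end{equation}
So the left side of the lemma is the total paid. Job $j$ always pays the
smallest current rate, and prices never fall, so its one unit of work pays at
most
\[
\min_e\,(\ell_{je}\pi_e+c_{je})\;\le\;\sum_e x^*_{je}\,(\ell_{je}\pi_e+c_{je}).
\]
Summing over $j$ gives the right side.
\end{proof}

\begin{theorem}
\label{thm:main}
Greedy has competitive ratio at most $\alpha^\alpha$ for \onGAP. More
precisely,
\begin{equation}
\label{eq:main}
\sum_e P(L_e/\alpha)+A\;\le\;\OPT .
\end{equation}
\end{theorem}

\begin{proof}
The convex function $P$ lies above its tangent at $Z_e$, whose slope is
$\pi_e$. Hence
\begin{equation}
\label{eq:tangent}
P(Z_e)-\pi_eZ_e\;\le\;P(L^*_e)-\pi_eL^*_e .
\end{equation}
Adding~\eqref{eq:tangent}, for every $e$, to Lemma~\ref{lem:greedy}
gives~\eqref{eq:main}. The online cost $\sum_e P(L_e)+A$ is at most
$\alpha^\alpha$ times the left side of~\eqref{eq:main}.
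\end{proof}

\paragraph{A Note about the Guarantee.}
Inequality~\eqref{eq:main} loses nothing on the assignment costs, so it also
gives the Lagrangian multiplier preserving guarantee observed
in~\cite[Section~3]{GKP12}. The proof explains the value of $\delta$ as well.
With prices $P'(s/\beta)$ and $Z_e=L_e/\beta$, the integral in~\eqref{eq:area}
becomes $(\beta/\alpha)\,\pi_eZ_e$. Thus $\beta=\alpha$ is the least scaling
for which the payments cover $\pi_eZ_e$.

\paragraph{Comparison to Previous Techniques.}
The exchange inequality is usually written in terms of the unscaled loads,
where it reads
\[
\delta\sum_e L_e^\alpha+A\;\le\;\delta\alpha\sum_e L_e^{\alpha-1}L^*_e+A^* .
\]
The task is then to separate $L$ from $L^*$ in the mixed term. H\"older's
inequality does this directly when there are no assignment costs. With them,
one uses a weighted Young inequality or, what amounts to the same, minimizes a
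Lagrangian. This returns a multiple of the online cost, which must be absorbed
on the left. Both~\cite{GKP12} and~\cite{NW21} accordingly end by maximizing
$\delta-(\alpha-1)\delta^{\alpha/(\alpha-1)}$.

The tangent inequality is equivalent to Young's, so we use no new analytic
fact. The saving comes from~\eqref{eq:area}, which puts the \emph{same} linear
function on both sides of Lemma~\ref{lem:greedy}. The mixed term then never
has to be estimated, because it cancels. The conjugate exponent, the
absorption and the optimization disappear along with the dual.

\section{Application to Speed Scaling}
\label{sec:speed}

Consider a processor that uses power $P(s)$ at speed $s$, over a finite
sequence of unit time slots. Job $j$ has size $p_j$ and is released at the
start of slot $r_j$. Running a fraction $x_{jt}$ of it in slot $t$ has
scheduling cost $C_{jt}x_{jt}$, for arbitrary $C_{jt}\in[0,\infty]$. As noted
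in~\cite{GKP12}, this is an instance of \onGAP whose machines are the slots.
Set $\ell_{jt}=p_j$, and let $c_{jt}$ be $C_{jt}$ for $t\ge r_j$ and infinite
for $t<r_j$. By Theorem~\ref{thm:main}, the energy $\mathcal E$ and the
scheduling cost $\mathcal S$ of greedy satisfy
\[
\mathcal E/\alpha^\alpha+\mathcal S\;\le\;\OPT .
\]
This covers deadlines, fractional weighted flow time, and fractional powers of
flow time.

\paragraph{Other Power Functions.}
The exact form of $P$ hardly matters. Suppose that $P$ is convex,
non-decreasing and continuously differentiable, with $P(0)=0$ and
$sP'(s)\le\alpha P(s)$. Any non-negative combination of powers with exponents
in $[1,\alpha]$ qualifies. Run greedy with prices $\pi(s)=P'(s/\alpha)$, which
are still non-negative and non-decreasing. In place of~\eqref{eq:area} we have
\[
\int_0^{L_e}\pi(s)\,ds=\alpha P(Z_e)\;\ge\;\pi_eZ_e ,
\]
which is the direction that Lemma~\ref{lem:greedy} needs. So~\eqref{eq:main}
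holds as before. Since $P(s)/s^\alpha$ is non-increasing, we have
$P(L_e)\le\alpha^\alpha P(Z_e)$, and the ratio is again $\alpha^\alpha$.

\section{Routing with Speed Scalable Routers}
\label{sec:routing}

We return to $P(s)=s^\alpha$. Request $j$ asks for $f_j$ units of flow, which
may be split over the set $\mathcal P_j$ of paths joining its endpoints. The
index $e$ now ranges over edges, or over routers if those carry the cost.

\medskip\noindent
{\bf Online Greedy Algorithm Description:} The algorithm of~\cite{GKP12} sends
flow continuously, always along paths $p\in\mathcal P_j$ that minimize
$\sum_{e\in p}P'(s_e)$. Since $\pi=\delta P'$, these are the paths of least
total price $\sum_{e\in p}\pi(s_e)$.

\begin{theorem}
Greedy has competitive ratio at most $\alpha^\alpha$ for splittable routing.
\end{theorem}

\begin{proof}
Define $L_e$, $L^*_e$, $Z_e$ and $\pi_e$ as before, and let $f^*_j(p)$ be the
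flow that the optimum sends along $p$ for request $j$. Let the online flow pay
the current price on every edge it uses. By~\eqref{eq:area}, the total paid is
$\sum_e\pi_eZ_e$. Since prices never fall, request $j$ pays at most
\[
f_j\min_{p\in\mathcal P_j}\sum_{e\in p}\pi_e
\;\le\;\sum_{p\in\mathcal P_j}f^*_j(p)\sum_{e\in p}\pi_e .
\]
Summing over $j$ gives $\sum_e\pi_eZ_e\le\sum_e\pi_eL^*_e$.
Adding~\eqref{eq:tangent} for every $e$ gives
$\sum_eP(L_e/\alpha)\le\OPT$, which is the claim.
\end{proof}

\section{Conclusion}

The $\alpha^\alpha$ bounds for fractional assignment, speed scaling and
routing all express one fact: the greedy solution, with its loads divided by
$\alpha$, costs no more than the optimum. Proving it takes one integral and
one tangent line per machine.

\end{document}
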